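\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\dFK}{\delta_{\mathrm{FK}}}
\newcommand{\dSV}{\delta_{\mathrm{SV}}}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}

\title{The reverse Kohler--Jobin inequality and sharp spectral stability\\ for the Robin Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two results for the Robin Laplacian with positive parameter on Lipschitz sets of given volume. The first is the reverse Kohler--Jobin inequality: the ball maximizes $\lambda_1T^q$ for every $q$ above an explicit threshold that depends only on the dimension. This answers a question of Buttazzo, Cito and Solombrino. The second is the stability of the whole spectrum. The Faber--Krahn deficit controls the square of the displacement of every eigenvalue, and it controls the displacement itself for a simple eigenvalue of the ball or for the sum over a multiple one. Both powers are optimal. Each proof rests on a superlevel set outside which the error is linear in the deficit.
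\end{abstract}

\tableofcontents

\section{Introduction}

The principal frequency and the torsional rigidity are both optimized by the ball, in opposite directions, and it is a classical problem to understand how closely they are tied to each other. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set with Lipschitz boundary, not necessarily connected, and let $\beta>0$. We denote by $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ the eigenvalues of
\[
\begin{cases}-\Delta u=\lambda u&\text{in }\Omega,\\ \partial_\nu u+\beta u=0&\text{on }\partial\Omega,\end{cases}
\]
and by $T(\Omega)$ the integral of the solution to
\[
\begin{cases}-\Delta w=1&\text{in }\Omega,\\ \partial_\nu w+\beta w=0&\text{on }\partial\Omega.\end{cases}
\]
Let $B$ be a ball with $|B|=|\Omega|$. By the theorems of Bossel \cite{Bossel} and Daners \cite{Daners} and of Bucur and Giacomini \cite{BG}, the deficits
\[
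\dFK(\Omega):=1-\frac{\lambda_1(B)}{\lambda_1(\Omega)},\qquad
\dSV(\Omega):=1-\frac{T(\Omega)}{T(B)}
\]
are non-negative.\medskip

For Dirichlet conditions, Kohler--Jobin \cite{KJ} proved that the ball minimizes $\lambda_1T^q$ at fixed volume when $q\le 2/(n+2)$. Large exponents were studied in \cite{BBP,BBG}, and the \emph{reverse Kohler--Jobin inequality}
\begin{equation}\label{eq:RKJ}
\lambda_1(\Omega)\,T(\Omega)^q\le\lambda_1(B)\,T(B)^q
\end{equation}
was conjectured for $q$ large. Bucur, Lamboley, Nahon and Prunier \cite{BLNP} proved it as part of a stability theorem for the Dirichlet spectrum: every eigenvalue moves by $O(\dFK^{1/2})$, and the sum over an eigenspace of the ball moves by $O(\dFK)$. The corresponding estimates for eigenfunctions are due to Allen, Kriventsov and Neumayer \cite{AKN}. Both the linear estimate of \cite{BLNP} and the results of \cite{AKN} use the regularity theory of Bernoulli-type free boundaries, and no value of the threshold in \eqref{eq:RKJ} comes out of that approach.\medskip

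Less is known for Robin conditions. Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} showed that the Faber--Krahn deficit controls the square of the Fraenkel asymmetry. Nitsch, Trombetti and Villone \cite{NTV} added the fourth power of the $L^2(\R^n)$ distance between first eigenfunctions, and obtained a quadratic $H^1$ estimate for nearly spherical sets. They also explain why the free boundary arguments of the Dirichlet theory do not carry over directly. Buttazzo, Cito and Solombrino \cite{BCS} proved that $\lambda_1T^q$ is bounded above at fixed volume exactly when $q\ge1$, and raised the following problem \cite[Section~5, (Q2)]{BCS}:
\begin{quote}\it
given $\beta>0$, does \eqref{eq:RKJ} hold for all $q$ above some threshold $\bar q_\beta$?
\end{quote}

We answer this question and prove the Robin counterpart of the stability theorem of \cite{BLNP}. Our strategy comes from the work of Amato, Barbato, Cristoforoni, Masiello, Nitsch, Trombetti and Villone \cite{ABC} on the Dirichlet Chiti and Kohler--Jobin inequalities. They select a superlevel set, called the \emph{reference set}, bound what lies outside it by the deficit, and apply a known stability theorem to the reference set instead of $\Omega$. In their setting the selection costs a fractional power of the deficit. We show that with Robin conditions it can be done at a \emph{linear} cost, which is what \eqref{eq:RKJ} requires.\medskip

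Let $j_*$ be the first positive zero of the Bessel function $J_{n/2-1}$, and put
\[
L_n:=\frac{(j_*/2)^{n/2}}{\Gamma(\frac n2+1)\,J_{n/2}(j_*)},\qquad q_n:=4nL_n^2\,(1+\log L_n).
\]

\begin{theorem}\label{thm:RKJ}
For every $\beta>0$ and every bounded open Lipschitz set $\Omega\subset\R^n$,
\[
\dFK(\Omega)\le(2n-1)L_n^2\,\dSV(\Omega).
\]
Moreover, \eqref{eq:RKJ} holds for every $q\ge q_n$, with equality only if $\Omega$ is a ball.
\end{theorem}

The threshold is therefore independent of $\beta$ and of the volume, and it passes to the Dirichlet limit, where no explicit value seems to have been known. We have $q_n=(e/2)^{n+o(n)}$, and this exponential rate cannot be improved (Proposition~\ref{prop:rate}).

For the proof we transplant the eigenfunction of the ball onto the level sets of the torsion function. This is the method of prescribed level sets of P\'olya and Szeg\H{o} \cite{PS}, recently used for the Monge--Amp\`ere operator in \cite{DMNST}. It calls for a comparison in the style of Talenti \cite{Talenti}, whose pointwise Robin version is proved in \cite{ANT} for $n=2$. The reference set gives the comparison in every dimension, up to an $L^1$ error that is linear in the deficit.\medskip

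For the second result, let $\K_k:=\{j:\lambda_j(B)=\lambda_k(B)\}$.

\begin{theorem}\label{thm:spec}
For every $k\ge1$ there is a constant $C$, depending only on $n,k,\beta$ and $|\Omega|$, such that every bounded open Lipschitz set $\Omega\subset\R^n$ satisfies
\begin{equation}\label{eq:spec}
\left|1-\frac{\lambda_k(B)}{\lambda_k(\Omega)}\right|^2\le C\,\dFK(\Omega),
\qquad
\left|\sum_{j\in\K_k}\left(1-\frac{\lambda_j(B)}{\lambda_j(\Omega)}\right)\right|\le C\,\dFK(\Omega).
\end{equation}
\end{theorem}

The first power is optimal whenever $\lambda_k(B)$ is multiple, and the second is always optimal. Here the reference set is a superlevel set of the first eigenfunction that is almost optimal for the isoperimetric inequality. We apply to it the theorem of Fusco and Julin \cite{FJ}, which turns the eigenfunctions of the ball into approximate eigenfunctions of $\Omega$. The isoperimetric deficit was first brought into the Robin problem in \cite{BFNT}, through an auxiliary free discontinuity problem. For a level-set proof of the sharp quantitative Faber--Krahn inequality in the Dirichlet case, see \cite{GMR}.

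The same argument extends the $H^1$ estimate on $\Omega\cap B$ of \cite{NTV} from nearly spherical sets to all Lipschitz sets with small deficit, and from the first eigenfunction to all of them. Eigenfunctions of the ball are always continued analytically to $\R^n$.

\begin{theorem}\label{thm:eigf}
For every $k\ge1$ there are $\delta_0,C>0$, depending only on $n,k,\beta$ and $|\Omega|$, with the following property. Suppose $\dFK(\Omega)\le\delta_0$. Then, for a choice of the centre of $B$ that does not depend on $k$, every $L^2(\Omega)$-normalized eigenfunction $u_k$ for $\lambda_k(\Omega)$ satisfies
\[
|\Omega\triangle B|^2+\|u_k-\zeta\|_{H^1(\Omega)}^2\le C\,\dFK(\Omega)
\]
for some $L^2(B)$-normalized eigenfunction $\zeta$ for $\lambda_k(B)$.
\end{theorem}

Together, the two main theorems determine the indices $k$ for which \eqref{eq:RKJ} holds with $\lambda_k$ in place of $\lambda_1$ (Corollary~\ref{cor:higher}).\medskip

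Section~\ref{sec:prelim} fixes the notation and collects the tools. Theorem~\ref{thm:RKJ} is proved in Section~\ref{sec:RKJ}, and Theorems~\ref{thm:spec} and~\ref{thm:eigf} in Section~\ref{sec:spec}. Section~\ref{sec:sharp} contains the examples that show in what sense the results are sharp.

\section{Notation and preliminary results}\label{sec:prelim}

For $v,v'\in H^1(\Omega)$ we write
\[
E(v,v'):=\int_\Omega\nabla v\cdot\nabla v'\,dx+\beta\int_{\partial\Omega}vv'\,d\Hn,\qquad E(v):=E(v,v).
\]
Then $\lambda_1(\Omega)=\min E(v)/\|v\|_2^2$ and $T(\Omega)=\max(\int v)^2/E(v)=E(w)$. Taking $v=w$ in the first quotient gives P\'olya's bound
\begin{equation}\label{eq:polya}
\lambda_1(\Omega)T(\Omega)\le|\Omega|.
\end{equation}
Displaying the parameter, we have $\lambda_{k,\beta}(t\Omega)=t^{-2}\lambda_{k,t\beta}(\Omega)$ and $T_\beta(t\Omega)=t^{n+2}T_{t\beta}(\Omega)$. Since $\beta$ is arbitrary, we assume from now on that
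\[
B=B_1(0),\qquad|\Omega|=|B|=:\omega .
\]
The perimeter is denoted by $P$, and $I(s):=n\omega^{1/n}s^{1-1/n}$ is the perimeter of a ball of volume $s$. The decreasing rearrangement of $v$ is $v^*$.

\subsection{Properties of level sets}

Let $v$ be either the torsion function or a non-negative first eigenfunction of $\Omega$. It is smooth in $\Omega$ and continuous on $\overline\Omega$ (see \cite{Nittka}). For $t\ge0$ set $\Omega_t:=\{x\in\Omega:v>t\}$ and
\[
\mu(t):=|\Omega_t|,\qquad r(t):=(\mu(t)/\omega)^{1/n},\qquad \sigma(t):=\Hn(\partial\Omega\cap\{v>t\}),
\]
\[
p(t):=\Hn(\Omega\cap\{v=t\}),\qquad a(t):=\int_{\Omega\cap\{v=t\}}|\nabla v|\,d\Hn .
\]
Since $\Delta v\ne0$ on $\{v>0\}$, the gradient vanishes there only on a null set. Hence $\mu$ is absolutely continuous. The coarea formula, applied in $BV(\R^n)$ to the zero extension of $v$, and the Cauchy--Schwarz inequality give, for a.e.\ $t>0$,
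\begin{equation}\label{eq:coarea}
p^2\le-a\mu',\qquad P(\Omega_t)=p+\sigma\ge I(\mu).
\end{equation}
They also give $E(v)=\int_0^\infty(a+2\beta t\sigma)\,dt$.

Both proofs start from the following decomposition, which is a form of the argument of Bossel and Daners.

\begin{lemma}\label{lem:N}
Let $\theta$ be measurable, with $0\le\theta(t)\le\beta t$, and define
\[
N:=a+2\beta t\sigma-2\theta I(\mu)-\theta^2\mu'.
\]
Then, for a.e.\ $t>0$,
\begin{equation}\label{eq:N}
N\ge\big(\sqrt a-\theta\sqrt{-\mu'}\big)^2+2\theta\big(P(\Omega_t)-I(\mu)\big)+2(\beta t-\theta)\sigma,
\end{equation}
and the three terms on the right are non-negative.
\end{lemma}

\begin{proof}
By \eqref{eq:coarea}, $N$ equals the last two terms plus $a-2\theta p-\theta^2\mu'$, and $p\le\sqrt{-a\mu'}$.
\end{proof}

\subsection{The ball}

Put $m:=1/(n\beta)$ and $\lambda_B:=\lambda_1(B)$. Recall that $\lambda_B<j_*^2$ and $\lambda_B\le n\beta$. The torsion function and the torsional rigidity of $B$ are
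\[
w_B=m+\frac{1-|x|^2}{2n},\qquad T(B)=\omega m+\frac{\omega}{n(n+2)}.
\]
Let $\J_\nu(s):=\Gamma(\nu+1)(2/s)^\nu J_\nu(s)$, so that $\J_\nu(0)=1$ and $\J_\nu'=-s\J_{\nu+1}/(2\nu+2)$. The functions $\J_{n/2-1}$ and $\J_{n/2}$ decrease on $[0,j_*]$, and the second is positive there. We normalize the first eigenfunction of $B$ as
\[
z(r):=\frac L{\lambda_B}\J_{n/2-1}\big(\sqrt{\lambda_B}\,r\big),\qquad L:=\frac1{\J_{n/2}(\sqrt{\lambda_B})}\in(1,L_n).
\]
Then $z'(1)=-1/n$ and $z(1)=m$, and for $0<r\le1$
\begin{equation}\label{eq:z}
1\le-\frac{nz'(r)}r\le L,\qquad \lambda_Bm\le\lambda_Bz(r)\le L,\qquad\lambda_B\int_Bz\,dx=\omega .
\end{equation}
Using $z$ as a test function for $T(B)$, we obtain
\begin{equation}\label{eq:polyaB}
\lambda_BT(B)\ge\frac{(\int_Bz)^2}{\int_Bz^2}\ge\frac{\int_Bz}{z(0)}=\frac\omega L.
\end{equation}

Let $\psi:=-z'/z$ and $X(x):=x/|x|$. The product formula for $\J_{n/2-1}$ shows that $\psi(r)/r$ is increasing. Also $\psi(1)=\beta$ and $\operatorname{div}(\psi X)=\lambda_B+\psi^2$. Thus, for $0\le r\le1$,
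\begin{equation}\label{eq:psi}
\frac{\lambda_B}n\,r\le\psi(r)\le\beta r,\qquad \psi(r)\,I(|B_r|)=\int_{B_r}(\lambda_B+\psi^2)\,dx .
\end{equation}

An eigenfunction of $B$ with eigenvalue $\Lambda$ is a finite sum of terms $|x|^{1-n/2}J_{\ell+n/2-1}(\sqrt\Lambda|x|)Y_\ell(X)$, where $Y_\ell$ is a spherical harmonic of degree $\ell$. It therefore solves $-\Delta\zeta=\Lambda\zeta$ in $\R^n$, and it is bounded there with all its derivatives.

\subsection{The strong quantitative isoperimetric inequality}

\begin{theorem}[Fusco--Julin, {\cite[Theorem 1.1]{FJ}}]\label{thm:FJ}
There is a constant $C_n$ such that, for every bounded set $V\subset\R^n$ of finite perimeter and positive measure, some $y\in\R^n$ satisfies
\[
\int_{\partial^*V}\Big|\nu_V-\frac{x-y}{|x-y|}\Big|^2d\Hn\le C_n\big(P(V)-I(|V|)\big).
\]
\end{theorem}

\section{Reverse Kohler--Jobin inequality}\label{sec:RKJ}

Throughout this section the level sets are those of the torsion function $w$, and
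\[
\delta:=T(B)-T(\Omega).
\]
The function $r$ is continuous and non-increasing, with $r(0)=1$. Hence there is a unique $\bar t\in(0,m]$ with $\bar t=m\,r(\bar t)$. We define the reference set and its volume radius by
\[
U:=\{w>\bar t\},\qquad\rho:=r(\bar t)\in(0,1].
\]
In other words, $\bar t$ is the boundary value of the torsion function of the ball of volume $|U|$. We apply Lemma~\ref{lem:N} with
\[
\theta(t):=\beta t\quad\text{for }t\le\bar t,\qquad\theta(t):=r(t)/n\quad\text{for }t\ge\bar t .
\]
We first bound $w_B^*-w^*$ outside the reference set, and then $w^*-w_B^*$ inside it. The resulting $L^1$ estimate lets us compare Rayleigh quotients.

\subsection{Quantitative estimates for the reference set}

On $(|U|,\omega)$ we have $w^*\le\bar t\le m\le w_B^*$. Hence both of the quantities
\[
\N:=\int_0^\infty N\,dt,\qquad\M:=\int_{|U|}^\omega(w_B^*-w^*)\,ds
\]
are non-negative.

\begin{lemma}\label{lem:SV}
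We have $\N+\M/n\le\delta$. In particular, $\delta=0$ only if $\Omega$ is a ball.
\end{lemma}

\begin{proof}
Since $T(\Omega)=2\int w-E(w)$,
\[
T(\Omega)+\N=\int_0^\infty\big(2\mu-2\theta I(\mu)-\theta^2\mu'\big)\,dt .
\]
For $t>\bar t$ we have $\theta I(\mu)=\mu$, so this range contributes
\[
\int_{B_\rho}\frac{|x|^2}{n^2}\,dx=\frac{\omega\rho^{n+2}}{n(n+2)}.
\]
For $t<\bar t$ we have $\theta=\beta t\le\rho/n$, so $-\int_0^{\bar t}\theta^2\mu'\le\omega\rho^2(1-\rho^n)/n^2$. In the same range, $s\mapsto s-\beta tI(s)$ has derivative at least $1/n$ for $s\ge|U|$. Therefore
\[
\mu-\beta tI(\mu)\le\omega-n\omega\beta t-\frac{\omega-\mu}n .
\]
Integrating and using $\bar t=m\rho$, we find
\begin{equation}\label{eq:G}
T(\Omega)+\N+\frac2n\int_0^{\bar t}(\omega-\mu)\,dt\le G(\rho),
\end{equation}
where
\[
G(\rho):=\omega m(2\rho-\rho^2)+\frac{\omega\rho^2(1-\rho^n)}{n^2}+\frac{\omega\rho^{n+2}}{n(n+2)}.
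\]
Note that $G(1)=T(B)$ and $G'(\rho)=2\omega m(1-\rho)+2\omega\rho(1-\rho^n)/n^2$.

On the other hand,
\[
\M=H(\rho)+\int_0^{\bar t}(\omega-\mu)\,dt,\qquad H(\rho):=\int_{B\setminus B_\rho}(w_B-m\rho)\,dx .
\]
Since $1-\rho^n\le n(1-\rho)$ and $\rho^{n-2}(1-\rho^2)/2\le(1-\rho^n)/n$,
\[
-H'(\rho)=n\omega\rho^{n-1}\Big(m(1-\rho)+\frac{1-\rho^2}{2n}\Big)+\omega m(1-\rho^n)\le nG'(\rho).
\]
As $H(1)=0$, this gives $H(\rho)\le n\,(T(B)-G(\rho))$. Together with \eqref{eq:G}, it proves the inequality.

If $\delta=0$, then $\N=0$, and \eqref{eq:N} gives $P(\Omega_t)=I(\mu(t))$ for a.e.\ $t<\bar t$. Letting $t\to0$ we get $P(\Omega)\le I(\omega)$, so $\Omega$ is a ball.
\end{proof}

\begin{proposition}\label{prop:talenti}
For every $\beta>0$,
\[
\int_0^\omega(w^*-w_B^*)_+\,ds\le(n-1)\,\delta .
\]
\end{proposition}

\begin{proof}
Only $s<|U|$ contributes. Let $M:=\max w$ and $b(t):=\beta\int_t^\infty\sigma$. Testing the torsion equation with Lipschitz functions of $w$ gives $\mu=a+\beta t\sigma+b$ for a.e.\ $t$. Hence
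\begin{equation}\label{eq:tb}
(tb)'=b-\beta t\sigma=\mu-a-2\beta t\sigma .
\end{equation}
For $\bar t\le t<M$ define
\[
\xi(t):=t-w_B^*(\mu(t))=t-m-\frac{1-r(t)^2}{2n},\qquad \eta(t):=\xi(t)+\frac{t\,b(t)}{|U|}\ge\xi(t).
\]
The substitution $s=\mu(t)$ turns $\xi$ into $w^*-w_B^*$. In this range $\mu\xi'=\mu+\theta^2\mu'$ and $\theta I(\mu)=\mu$. By \eqref{eq:tb} and the definition of $N$,
\begin{equation}\label{eq:xi}
\mu\xi'=-(tb)'-N .
\end{equation}

We first estimate $\eta(\bar t)$. Integrating \eqref{eq:xi} by parts over $(\bar t,M)$ gives
\[
-|U|\xi(\bar t)+\int_0^{|U|}(w^*-w_B^*)\,ds=\bar t\,b(\bar t)-\int_{\bar t}^MN\,dt .
\]
The integral on the left equals $\M-\delta$. Thus, by Lemma~\ref{lem:SV},
\[
|U|\,\eta(\bar t)\le\M-\delta+\N\le(n-1)(\delta-\N).
\]

Next we estimate $\eta'$. We use \eqref{eq:xi}, the bound $-(tb)'\le\beta t\sigma$, the inequality $\beta t\,r/\rho\ge r/n=\theta$, and finally \eqref{eq:N}:
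\[
\mu\eta'\le-(tb)'\Big(1-\frac{r^n}{\rho^n}\Big)\le n\beta t\sigma\Big(1-\frac r\rho\Big)\le n(\beta t-\theta)\sigma\le\frac n2N .
\]
It follows that
\[
\xi_+(t)\le\frac{(n-1)(\delta-\N)}{|U|}+\frac n2\int_{\bar t}^t\frac N\mu\,d\tau .
\]
We multiply by $-\mu'(t)$ and integrate over $(\bar t,M)$. By Fubini's theorem,
\[
\int_0^{|U|}(w^*-w_B^*)_+\,ds\le(n-1)(\delta-\N)+\frac n2\,\N\le(n-1)\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:RKJ}}

We keep track of the dependence on $\beta$ through
\begin{equation}\label{eq:kappa}
\kappa:=L^2+2(n-1)(L^2-\lambda_Bm),\qquad q(n,\beta):=2\kappa(1+\log L)-1 .
\end{equation}
Since $0<\lambda_Bm\le1$ and $1<L<L_n$, we have $1<\kappa\le(2n-1)L_n^2$ and $1<q(n,\beta)\le q_n$.

\begin{lemma}\label{lem:linear}
We have $\dFK(\Omega)\le\kappa\,\dSV(\Omega)$.
\end{lemma}

\begin{proof}
Define a Lipschitz function $f$ by $f(t)=t$ on $[0,m]$, by $f(w_B)=z$ on the range of $w_B$, and by $f'=1$ beyond it. By \eqref{eq:z}, $1\le f'\le L$. Let $\Phi(t):=\int_0^t(f')^2$. Then $f(t)^2\le t\,\Phi(t)$, with equality at $t=m$. Therefore
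\[
E(f(w))\le E(w,\Phi(w))=\int_\Omega\Phi(w)\,dx,
\]
with equality when $\Omega=B$. In particular,
\[
S:=\lambda_B\int_Bz^2\,dx=\int_B\Phi(w_B)\,dx\ge T(B).
\]
By the Cauchy--Schwarz and Young inequalities,
\[
2\lambda_B\int_0^\omega z^*f(w^*)\,ds\le\lambda_1(\Omega)\|f(w)\|_2^2+\frac{\lambda_B}{\lambda_1(\Omega)}S\le\int_0^\omega\Phi(w^*)\,ds+\frac{\lambda_B}{\lambda_1(\Omega)}S .
\]
Set $h_s(t):=2\lambda_Bz^*(s)f(t)-\Phi(t)$. Since $\int_0^\omega h_s(w_B^*(s))\,ds=S$, the last inequality reads
\[
S\,\dFK(\Omega)\le\int_0^\omega\big(h_s(w_B^*(s))-h_s(w^*(s))\big)\,ds .
\]
By \eqref{eq:z}, $2\lambda_Bm-L^2\le h_s'\le(\lambda_Bz^*)^2\le L^2$. Let $A:=\int(w^*-w_B^*)_+$, so that $\int(w_B^*-w^*)_+=\delta+A$. Proposition~\ref{prop:talenti} then gives
\[
S\,\dFK(\Omega)\le L^2(\delta+A)+(L^2-2\lambda_Bm)A=L^2\delta+2(L^2-\lambda_Bm)A\le\kappa\delta .
\]
The claim follows because $S\ge T(B)$.
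\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RKJ}]
The first assertion follows from Lemma~\ref{lem:linear}. For the second, suppose that $\Omega$ is not a ball, so that $\varepsilon:=\dSV(\Omega)\in(0,1)$. Let $q\ge q(n,\beta)$ and put
\[
Q:=\frac{\lambda_1(\Omega)T(\Omega)}{\lambda_BT(B)}=\frac{1-\varepsilon}{1-\dFK(\Omega)}.
\]
If $\kappa\varepsilon\le1/2$, Lemma~\ref{lem:linear} gives
\[
\log Q\le\frac{(\kappa-1)\varepsilon}{1-\kappa\varepsilon}\le2(\kappa-1)\varepsilon .
\]
If $\kappa\varepsilon>1/2$, then \eqref{eq:polya} and \eqref{eq:polyaB} give $\log Q\le\log L\le2\kappa\varepsilon\log L$. In both cases
\[
\log Q\le(q-1)\varepsilon<-(q-1)\log(1-\varepsilon),
\]
which is \eqref{eq:RKJ} with strict inequality.
\end{proof}

\subsection{Further consequences}

Since $T(\Omega)\le T(B)$, the exponents for which \eqref{eq:RKJ} holds for all $\Omega$ of volume $\omega$ form a half-line $[\bar q(n,\beta),\infty)$.

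\begin{corollary}\label{cor:small}
We have $1\le\bar q(n,\beta)\le q_n$, and $\bar q(n,\beta)\to1$ as $\beta\to0$.
\end{corollary}

\begin{proof}
For $q<1$ the product $\lambda_1T^q$ is unbounded \cite{BCS}. We have just shown that $\bar q(n,\beta)\le q(n,\beta)$. As $\beta\to0$ we have $\lambda_B\to0$, so $L\to1$ and $\lambda_Bm=L\J_{n/2-1}(\sqrt{\lambda_B})\to1$. By \eqref{eq:kappa}, $q(n,\beta)\to1$.
\end{proof}

\begin{corollary}\label{cor:dirichlet}
With Dirichlet conditions, \eqref{eq:RKJ} holds for every $q\ge q_n$ and every open set of finite measure.
\end{corollary}

\begin{proof}
On a Lipschitz set, $\lambda_1$ and $T$ converge to their Dirichlet values as $\beta\to\infty$ (see the introduction of \cite{BCS}). For a general open set, write the inequality in scale-invariant form and exhaust the set by smooth ones.
\end{proof}

\section{Quantitative stability of the spectrum}\label{sec:spec}

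From now on the level sets are those of a first eigenfunction $u\ge0$ with $\|u\|_2=1$, and
\[
\delta:=\lambda_1(\Omega)-\lambda_B .
\]
Constants may depend on $n$, on $\beta$, and on the fixed index or function under consideration, but never on $\Omega$.

We will find a reference set $V=\{u>t_1\}$ with $|\Omega\setminus V|\lesssim\delta$ and $P(V)-I(|V|)\lesssim\delta$. Theorem~\ref{thm:FJ} then has two consequences. The eigenfunctions of the ball, cut off outside $V$, solve the eigenvalue problem in $\Omega$ up to $O(\delta^{1/2})$. Moreover, radial functions have the same integrals on $V$ and on $B$ up to $O(\delta)$. The second fact is the source of the linear estimate.

\subsection{Quantitative estimates for the reference set}

We apply Lemma~\ref{lem:N} with $\theta(t):=t\,\psi(r(t))$. An integration by parts and \eqref{eq:psi} give
\[
\int_0^\infty\big(2\theta I(\mu)+\theta^2\mu'\big)\,dt=\int_0^\infty2t\Big(\psi(r)I(\mu)-\int_{B_r}\psi^2\,dx\Big)dt=\lambda_B\int_0^\infty2t\mu\,dt=\lambda_B .
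\]
Since $E(u)=\lambda_1(\Omega)$, it follows that
\begin{equation}\label{eq:Ndelta}
\int_0^\infty N\,dt=\delta .
\end{equation}

\begin{lemma}\label{lem:ref}
There are $\delta_0,C>0$ such that, if $\delta\le\delta_0$, one can find levels $0<t_1<t_2$ for which
\[
V:=\Omega_{t_1},\qquad\chi:=\min\Big\{1,\frac{(u-t_1)_+}{t_2-t_1}\Big\}
\]
satisfy
\begin{gather}
|\Omega\cap\{\chi<1\}|+\int_\Omega\big(|\nabla\chi|+|\nabla\chi|^2\big)\,dx\le C\delta,\label{eq:chi}\\
P(V)-I(|V|)\le C\delta,\qquad P(V)-\int_{\partial\Omega}\chi^2\,d\Hn\le C\delta.\label{eq:per}
\end{gather}
\end{lemma}

\begin{proof}
Let $\lambda'>\lambda_B$ be the first eigenvalue of $B$ with parameter $2\beta$. Fix $\bar t,\delta_0>0$, depending only on $n$ and $\beta$, such that
\[
c_0:=\lambda'(1-2\bar t\sqrt\omega)-\lambda_B-\delta_0>0 .
\]
The function $v:=(u-\bar t)_+$ satisfies $\|v\|_2^2\ge1-2\bar t\sqrt\omega$ and $E(v)\le\lambda_B+\delta_0$. The Bossel--Daners inequality with parameter $2\beta$ gives $\lambda'\|v\|_2^2\le E(v)+\beta\int_{\partial\Omega}v^2$. Hence
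\[
c_0\le\beta\int_{\partial\Omega}v^2\,d\Hn\le2\beta\int_{\bar t}^\infty t\sigma\,dt .
\]
For $t\ge\bar t$, \eqref{eq:psi} gives $\beta t-\theta\ge\beta t\,(1-r(\bar t))$. The last term of \eqref{eq:N}, together with \eqref{eq:Ndelta}, now yields $c_0(1-r(\bar t))\le\delta$. Thus
\[
\omega-\mu(\bar t)\le C\delta .
\]
The first term of \eqref{eq:N} gives $a\le2N-2\theta^2\mu'$, and $2p\le a-\mu'$ by \eqref{eq:coarea}. Consequently
\[
\int_0^{\bar t}(a+p)\,dt\le C\delta .
\]
After decreasing $\delta_0$ we have $r(\bar t)\ge1/2$, so $\theta$ is bounded below on $(\bar t/4,\bar t)$. Using the middle term of \eqref{eq:N}, we can choose $t_1\in(\bar t/4,\bar t/2)$ and $t_2\in(3\bar t/4,\bar t)$ at which \eqref{eq:coarea} holds and
\[
P(\Omega_{t_1})-I(\mu(t_1))\le C\delta,\qquad p(t_2)\le C\delta .
\]
This proves \eqref{eq:chi} and the first part of \eqref{eq:per}. For the second part,
\[
\int_{\partial\Omega}\chi^2\,d\Hn\ge\sigma(t_2)\ge I(\mu(t_2))-p(t_2)\ge n\omega-C\delta\ge P(V)-C\delta.\qedhere
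\]
\end{proof}

For the rest of the section, whenever $\delta\le\delta_0$, we translate $\Omega$ so that Theorem~\ref{thm:FJ} holds for $V$ with $y=0$.

\begin{proposition}\label{prop:radial}
If $\delta\le\delta_0$, then
\begin{equation}\label{eq:normal}
|\Omega\triangle B|^2+\int_{\partial\Omega}\chi^2|\nu-X|^2\,d\Hn\le C\delta .
\end{equation}
Moreover, if $F\in C^2(\R^n)$ is radial and $F,\nabla F$ are bounded, then
\begin{equation}\label{eq:radial}
\Big|\int_\Omega\chi^2F\,dx-\int_BF\,dx\Big|+\Big|\int_{\partial\Omega}\chi^2F\,d\Hn-\int_{\partial B}F\,d\Hn\Big|\le C\delta .
\end{equation}
\end{proposition}

\begin{proof}
Since $u$ is continuous on $\overline\Omega$, the sets $V$ and $\Omega$ coincide near every point of $\partial\Omega\cap\{\chi>0\}$. Up to a null set, these points therefore belong to $\partial^*V$, with the same normal. Theorem~\ref{thm:FJ} and \eqref{eq:per} give
\[
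\int_{\partial^*V}|\nu-X|^2\,d\Hn\le C\delta,
\]
which bounds the integral in \eqref{eq:normal}. Since $1-X\cdot\nu=\frac12|\nu-X|^2$, the divergence theorem gives
\begin{equation}\label{eq:div}
\int_{\partial^*V}F\,d\Hn=\int_V\operatorname{div}(FX)\,dx+O(\delta).
\end{equation}
The singularity at the origin causes no difficulty, because $n\ge2$.

Take $F=1$. Since $P(V)\ge I(|V|)\ge n\omega-C\delta$, we get $\int_V|x|^{-1}\ge\int_B|x|^{-1}-C\delta$. The function $g:=|x|^{-1}-1$ is positive in $B$ and negative outside, and $|V|\le|B|$. Hence
\[
\int_{V\triangle B}|g|\,dx=\int_Bg\,dx-\int_Vg\,dx\le C\delta .
\]
For $0<s\le1/2$ this gives $|V\triangle B|\le|\{|g|<s\}|+C\delta/s\le C(s+\delta/s)$. Optimizing in $s$ and using $|\Omega\setminus V|\le C\delta$ completes the proof of \eqref{eq:normal}.

The same bound shows that $\int_VR-\int_BR=O(\delta)$ whenever $|R-R_0|\le C|g|$ for some constant $R_0$. For radial $F$, both $R=F$ and $R=\operatorname{div}(FX)=\partial_rF+(n-1)F/|x|$ have this property. Together with \eqref{eq:div}, we obtain
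\[
\int_VF=\int_BF+O(\delta),\qquad\int_{\partial^*V}F=\int_{\partial B}F+O(\delta).
\]
Finally, the measures $\chi^2dx$ on $\Omega$ and $\chi^2\Hn$ on $\partial\Omega$ are dominated by $dx$ on $V$ and by $\Hn$ on $\partial^*V$, respectively. By Lemma~\ref{lem:ref} the total masses differ by $O(\delta)$, and \eqref{eq:radial} follows.
\end{proof}

\begin{lemma}\label{lem:quasi}
Let $\zeta$ be an eigenfunction of $B$ with eigenvalue $\Lambda$. If $\delta\le\delta_0$, then
\begin{equation}\label{eq:quasi}
\Big|E(\chi\zeta,v)-\Lambda\int_\Omega\chi\zeta v\,dx\Big|\le C\delta^{1/2}E(v)^{1/2}\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Since $-\Delta\zeta=\Lambda\zeta$ in $\R^n$, Green's formula shows that the quantity to be estimated equals
\[
\int_{\partial\Omega}\chi\,(\partial_\nu\zeta+\beta\zeta)\,v\,d\Hn+\int_\Omega\nabla\chi\cdot(\zeta\nabla v-v\nabla\zeta)\,dx .
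\]
The second integral is controlled by \eqref{eq:chi} and $\lambda_B\|v\|_2^2\le E(v)$. The function $X\cdot\nabla\zeta+\beta\zeta$ is bounded, smooth near $\partial B$, and zero on $\partial B$. Therefore
\[
|\partial_\nu\zeta+\beta\zeta|^2\le C\big(|\nu-X|^2+F_0\big),\qquad F_0(x):=\Big(\frac{|x|^2-1}{|x|^2+1}\Big)^2 .
\]
By \eqref{eq:normal}, and by \eqref{eq:radial} applied to $F_0$, we get $\int_{\partial\Omega}\chi^2|\partial_\nu\zeta+\beta\zeta|^2\le C\delta$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm:spec} and \ref{thm:eigf}}

Let $(\zeta_j)$ and $(u_i)$ be orthonormal bases of eigenfunctions of $B$ and $\Omega$, and put $\varphi_j:=\chi\zeta_j$. By \eqref{eq:chi} and \eqref{eq:normal},
\begin{equation}\label{eq:gram}
\int_\Omega\varphi_i\varphi_j\,dx=\int_B\zeta_i\zeta_j\,dx+O(\delta^{1/2}).
\end{equation}
We also record that, if $v\in H^1(\Omega)$ is extended by zero, the Sobolev inequality in $BV$ gives
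\begin{equation}\label{eq:BV}
c_n\|v\|_{\frac{2n}{n-1}}^2\le\big|D(v|v|)\big|(\R^n)\le2\|v\|_2\|\nabla v\|_{L^2(\Omega)}+\int_{\partial\Omega}v^2\,d\Hn\le CE(v).
\end{equation}
We begin by excluding eigenvalues of $\Omega$ that have no counterpart on the ball.

\begin{lemma}\label{lem:conv}
For every $k$, $\lambda_k(\Omega)\to\lambda_k(B)$ as $\delta\to0$, uniformly in $\Omega$.
\end{lemma}

\begin{proof}
Taking $\zeta=\zeta_j$ and $v=\varphi_j$ in \eqref{eq:quasi} gives $E(\varphi_j)\le C$. Then \eqref{eq:quasi}, \eqref{eq:gram} and the min--max principle on the span of $\varphi_1,\dots,\varphi_k$ give $\lambda_k(\Omega)\le\lambda_k(B)+C\delta^{1/2}$ for small $\delta$.

For the lower bound, consider sets $\Omega^h$ with deficit tending to zero. Along a subsequence, $\lambda_i(\Omega^h)\to\ell_i<\infty$ for $i\le k$. By \eqref{eq:BV}, the functions $u_i^h|u_i^h|$ are bounded in $BV(\R^n)$, and
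\[
\int_{\R^n\setminus B}(u_i^h)^2\,dx\le C|\Omega^h\setminus B|^{1/n}\to0 .
\]
So they converge in $L^1(\R^n)$ along a further subsequence. Since $|s-t|^2\le2\big|s|s|-t|t|\big|$, the functions $u_i^h$ converge in $L^2(\R^n)$ to orthonormal functions $v_i$ that vanish outside $B$.

Now take $v=u_i^h$ in \eqref{eq:quasi}. As $\chi^h\mathbf 1_{\Omega^h}\to\mathbf 1_B$ in $L^2$, we obtain
\[
(\ell_i-\lambda_j(B))\int_B\zeta_jv_i\,dx=0\qquad\text{for all }j .
\]
Thus $v_1,\dots,v_k$ are orthonormal eigenfunctions of $B$ with eigenvalues $\ell_1\le\dots\le\ell_k$. It follows that $\ell_k\ge\lambda_k(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Write $\K=\K_k$, $\Lambda=\lambda_k(B)$ and $\lambda_i=\lambda_i(\Omega)$. Since $\lambda_i\ge\lambda_B$, the left-hand sides in \eqref{eq:spec} are bounded. We may therefore assume that $\delta$ is small, and then $\delta\le C\dFK(\Omega)$. By Lemma~\ref{lem:conv}, we may also assume that $\lambda_i\le2\Lambda$ for $i\in\K$, and that $|\lambda_i-\Lambda|\ge c\lambda_i$ for $i\notin\K$.

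For $j\in\K$ put $c_{ij}:=\int_\Omega u_i\varphi_j$. Applying \eqref{eq:quasi} to the partial sums of $\sum_i\lambda_i^{-1}(\lambda_i-\Lambda)c_{ij}u_i$ gives
\begin{equation}\label{eq:coeff}
\sum_{i\ge1}\frac{(\lambda_i-\Lambda)^2}{\lambda_i}c_{ij}^2\le C\delta,\qquad\text{and hence}\qquad\sum_{i\notin\K}\lambda_ic_{ij}^2\le C\delta .
\end{equation}
By Parseval's identity and \eqref{eq:gram}, the square matrix $\mathsf C:=(c_{ij})_{i,j\in\K}$ satisfies $\mathsf C^T\mathsf C=\mathrm{Id}+O(\delta^{1/2})$. The same then holds for $\mathsf C\mathsf C^T$, so
\[
s_i:=\sum_{j\in\K}c_{ij}^2=1+O(\delta^{1/2})\qquad(i\in\K).
\]
Summing \eqref{eq:coeff} over $j\in\K$, we obtain
\begin{equation}\label{eq:half}
\sum_{i\in\K}(\lambda_i-\Lambda)^2\le C\delta,
\end{equation}
which gives the first inequality in \eqref{eq:spec}.

For the second, we compute $\Theta:=\sum_{j\in\K}\big(E(\varphi_j)-\Lambda\|\varphi_j\|_2^2\big)$ in two ways. Expanding in the basis $(u_i)$ and using \eqref{eq:coeff} and \eqref{eq:half},
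\[
\Theta=\sum_{i\in\K}(\lambda_i-\Lambda)s_i+O(\delta)=\sum_{i\in\K}(\lambda_i-\Lambda)+O(\delta).
\]
On the other hand, rotations act orthogonally on each eigenspace of $B$. Hence $F_1:=\sum_{j\in\K}\zeta_j^2$ and $F_2:=\sum_{j\in\K}|\nabla\zeta_j|^2$ are radial. By \eqref{eq:chi}, the terms of $\Theta$ that contain $\nabla\chi$ are $O(\delta)$. So \eqref{eq:radial} gives
\[
\begin{aligned}
\Theta&=\int_\Omega\chi^2(F_2-\Lambda F_1)\,dx+\beta\int_{\partial\Omega}\chi^2F_1\,d\Hn+O(\delta)\\
&=\int_B(F_2-\Lambda F_1)\,dx+\beta\int_{\partial B}F_1\,d\Hn+O(\delta)=O(\delta).
\end{aligned}
\]
Therefore $\sum_{i\in\K}(\lambda_i-\Lambda)=O(\delta)$. By \eqref{eq:half}, $1-\Lambda/\lambda_i=(\lambda_i-\Lambda)/\Lambda+O(\delta)$ for $i\in\K$, and the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigf}]
The bound on $|\Omega\triangle B|$ is in \eqref{eq:normal}, and the centre depends only on $V$. Choose the basis $(u_i)$ so that it contains the given $u_k$, and set
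\[
\tilde\zeta:=\sum_{j\in\K}(\mathsf C^{-1})_{jk}\,\zeta_j .
\]
The function $\chi\tilde\zeta-u_k$ is orthogonal to $u_i$ for every $i\in\K$. Hence $E(\chi\tilde\zeta-u_k)\le C\delta$ by \eqref{eq:coeff}. Moreover, $\|(1-\chi)\tilde\zeta\|_{H^1(\Omega)}^2\le C\delta$ by \eqref{eq:chi}, and $\|\tilde\zeta\|_{L^2(B)}=1+O(\delta^{1/2})$. Thus $\zeta:=\tilde\zeta/\|\tilde\zeta\|_{L^2(B)}$ has the required property.
\end{proof}

\subsection{Further consequences}

\begin{corollary}\label{cor:higher}
Fix $\beta>0$ and $k\ge1$, and consider bounded open Lipschitz sets of given volume.
\begin{enumerate}
\item[(i)] The ball maximizes $\lambda_kT^q$ for all large $q$ if and only if $k=\min\K_k$.
\item[(ii)] The ball minimizes $\lambda_1+\varepsilon\lambda_k$ for all small $\varepsilon>0$ if and only if $k=\max\K_k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity follows in both cases from Proposition~\ref{prop:split} below.

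If $k=\max\K_k$, Theorem~\ref{thm:spec} gives $1-\lambda_k(B)/\lambda_k(\Omega)\ge-C\dFK(\Omega)$. Hence $\lambda_k(B)-\lambda_k(\Omega)\le C(\lambda_1(\Omega)-\lambda_B)$, which proves (ii).

If $k=\min\K_k$, Theorems~\ref{thm:spec} and~\ref{thm:RKJ} give
\begin{equation}\label{eq:smalldef}
\lambda_k(B)/\lambda_k(\Omega)\ge1-C\dSV(\Omega).
\end{equation}
We also need a bound for large deficits. By \eqref{eq:BV} and \cite[Theorem 2.4.2]{Davies}, the Robin heat semigroup maps $L^2$ to $L^\infty$ with norm at most $Ct^{-n/2}$. Thus $\|u\|_\infty^2\le C\lambda_1(\Omega)^n$. We now use Kr\"oger's averaging argument \cite{Kroger}. The coefficients $d_i(y):=\int_\Omega uu_ie^{\mathrm iy\cdot x}\,dx$ satisfy
\[
\sum_i|d_i|^2=1,\qquad\sum_i\lambda_i(\Omega)|d_i|^2=\lambda_1(\Omega)+|y|^2,\qquad\int_{\R^n}|d_i|^2\,dy\le(2\pi)^n\|u\|_\infty^2 .
\]
By the last bound, there is $y$ with $|y|\le C\lambda_1(\Omega)$ and $\sum_{i<k}|d_i(y)|^2\le1/2$. The first two identities then give $\lambda_k(\Omega)\le C\lambda_1(\Omega)^2$. By \eqref{eq:polya},
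\[
\lambda_k(B)/\lambda_k(\Omega)\ge c\,(1-\dSV(\Omega))^2 .
\]
We use \eqref{eq:smalldef} when $C\dSV(\Omega)\le1/2$, and the last estimate otherwise. For large $q$ this yields $\lambda_k(B)/\lambda_k(\Omega)\ge(1-\dSV(\Omega))^q$, which is (i).
\end{proof}

\section{On the sharpness of the two results}\label{sec:sharp}

We do not determine the exact threshold $\bar q(n,\beta)$. Corollary~\ref{cor:small} gives its limit as $\beta\to0$. At the other end of the range, a ball with a small hole shows that $q_n$ is correct up to a polynomial factor.

\begin{proposition}\label{prop:rate}
We have
\[
\liminf_{\beta\to\infty}\bar q(n,\beta)\ge\frac{8n^2}{(n+2)\,j_*^4}\,L_n^2 .
\]
Consequently, $\sup_{\beta>0}\bar q(n,\beta)=(e/2)^{n+o(n)}$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $q$ be the lower limit. As in Corollary~\ref{cor:dirichlet}, the Dirichlet version of \eqref{eq:RKJ} holds with this exponent. In the rest of the proof, all quantities are the Dirichlet ones.

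Let $\gamma_s$ be the capacity of $\overline B_s$ relative to $B$. As $s\to0$, we have $|B_s|=o(\gamma_s)$ and
\[
\lambda_1(B\setminus\overline B_s)=j_*^2+\frac{z(0)^2}{\int_Bz^2}\,\gamma_s+o(\gamma_s),\qquad
T(B\setminus\overline B_s)=T(B)-w_B(0)^2\gamma_s+o(\gamma_s).
\]
The first expansion is classical \cite{Flucher}, and the second follows from the explicit torsion function of the annulus. Hence
\[
q\ge\frac{z(0)^2}{j_*^2\int_Bz^2}\cdot\frac{T(B)}{w_B(0)^2}.
\]
With $z'(1)=-1/n$ we have $z(0)=L_n/j_*^2$, and Rellich's identity gives $j_*^2\int_Bz^2=\omega/(2n)$. Substituting $T(B)=\omega/(n(n+2))$ and $w_B(0)=1/(2n)$ proves the bound.

Finally, $j_*=n/2+O(n^{1/3})$, and $J_{n/2}(j_*)=-J'_{n/2-1}(j_*)$ is of order $n^{-2/3}$ (see \cite[\S9.5]{AS}). Stirling's formula then gives $L_n^2=(e/2)^{n+o(n)}$.
\end{proof}

We turn to Theorem~\ref{thm:spec}. Let $\Omega$ be the union of $B_r$ and a distant ball of volume $\omega(1-r^n)$. For fixed $j$ and $r$ close to $1$, scaling gives
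\[
r^{-1}\lambda_j(B)\le\lambda_j(\Omega)=\lambda_j(B_r)\le r^{-2}\lambda_j(B).
\]
Both sides of the second inequality in \eqref{eq:spec} are then of order $1-r$, so its power is optimal.

The same sets show that the two main results depend on $\beta$ in different ways. For fixed $r$ and $\beta\to0$ we have $\lambda_2(\Omega)\to0$, while $\lambda_2(B)$ stays away from zero. Hence the constant in Theorem~\ref{thm:spec}, unlike that in Theorem~\ref{thm:RKJ}, cannot be independent of $\beta$. Our proof does not decide whether it stays bounded as $\beta\to\infty$.

The last construction shows that the square in \eqref{eq:spec} is needed whenever $\lambda_k(B)$ is multiple.

\begin{proposition}\label{prop:split}
Suppose that $\Lambda=\lambda_k(B)$ is multiple. There are $c>0$ and smooth sets $\Omega^t$ of volume $\omega$, defined for small $|t|$, such that $\dFK(\Omega^t)+\dSV(\Omega^t)=O(t^2)$ and, for $t>0$ and $j\in\K_k$,
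\[
\lambda_j(\Omega^t)\le\Lambda-ct\quad\text{if }j\ne\max\K_k,\qquad
\lambda_j(\Omega^{-t})\ge\Lambda+ct\quad\text{if }j\ne\min\K_k .
\]
\end{proposition}

\begin{proof}
For $g\in C^\infty(\partial B)$, let $\Omega^t$ be the star-shaped set with radial function $(1+ntg)^{1/n}$. By Hadamard's formula for multiple eigenvalues (see \cite{Henry}), the eigenvalues with index in $\K_k$ are, up to order, $\Lambda+t\alpha_j+O(t^2)$. Here the $\alpha_j$ are the eigenvalues of the quadratic form
\[
Q_g(\zeta):=\int_{\partial B}\Big(|\nabla_\tau\zeta|^2-\big(\Lambda+\beta^2-(n-1)\beta\big)\zeta^2\Big)g\,d\Hn
\]
on the eigenspace of $\Lambda$. The form $Q_1$ is negative definite, because $\lambda_j(B_r)\le\lambda_j(B)/r$ for $r\ge1$.

Fix $x_0\in\partial B$ and take $g=1-g_0$, where $g_0\ge0$ is smooth with integral $n\omega$. Then $|\Omega^t|=\omega$. As $g_0$ concentrates at $x_0$, the restriction of $Q_g$ to the subspace $\{\zeta(x_0)=0\}$ converges to $Q_1(\zeta)-n\omega|\nabla_\tau\zeta(x_0)|^2$, which is negative definite. For a suitable $g_0$, therefore, all the $\alpha_j$ except at most one are negative. This gives both eigenvalue estimates.

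The two deficits are smooth non-negative functions of $t$ that vanish at $t=0$, so they are $O(t^2)$.
\end{proof}

\end{document}
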